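\documentclass{elsart}
\usepackage{amssymb,amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\ep{\epsilon}
\def\ab{\bar\alpha}

\begin{document}
\begin{frontmatter}

\title{Gravitational helicity interaction beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the small angle scattering of neutrinos, photons and gravitons by a Kerr black hole depends on helicity. The direction of incidence is arbitrary, and no expansion is made in the gravitational constant, the spin or the wavelength. At second order in the scattering angle $\theta$, the helicity asymmetry is a pure oscillation in $\ln\theta$. The first term that does not oscillate is of order $\theta^3$. We obtain it in closed form and show that, at every frequency, its sign is opposite to that of the Born result. At long wavelengths the amplitude of the oscillation is the same for the three fields. The logarithmic corrections to the deflection angle that had been inferred from the Born approximation are absent, and we derive the terms that replace them.
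\end{abstract}

\end{frontmatter}

\section{Introduction}

A rotating body scatters the two circular polarizations of a wave differently. The effect was anticipated by Mashhoon \cite{Mash} and computed to first order in $G$ in \cite{DK,Gua,BG}. For a body of mass $M$ and angular momentum $Ma$, and for waves of frequency $\omega$ and helicity $\pm\eta$ incident along the rotation axis, Barbieri and Guadagnini \cite{BG} found a relative asymmetry $-\eta a\omega\theta^2$ between the two cross sections. From it they inferred helicity dependent corrections of order $\theta^3\ln\theta$ to the deflection of rays. Dolan \cite{Dolan} later obtained half of their asymmetry for gravitons. The problem was reconsidered with amplitude methods in \cite{BGKV}, where it was noted that the Born splitting has no point particle interpretation.

Much is now known in limiting regimes. At low frequency, the graviton amplitude of a Kerr black hole has been computed through seventh order in $G$ and second order in spin, together with its forward logarithms \cite{Carmi}. The leading Newtonian singularity has been resummed \cite{BB}. Representations valid at all frequencies exist for the helicity reversing phase \cite{Carmi} and for the Schwarzschild problem \cite{BJM}, which has no asymmetry. At high frequency, one has the gravitational Faraday rotation \cite{ITT} and the associated ray corrections \cite{FS}, their derivation from amplitudes \cite{CCHK,JKL}, and a phase even in the helicity \cite{Alm}. Intermediate frequencies have been studied numerically \cite{Dolan,LDC}.

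These results do not give the small angle asymmetry at a fixed frequency. Successive orders in $G$ bring growing powers of $\ln\theta$, ray optics omits diffraction, and the partial wave series diverges. For Kerr black holes, even the convergence of the regularized series was left open in \cite{SLDC}.

In this paper we solve the small angle problem for $\eta=1/2,1,2$, for every $|a|<M$ and every $\omega>0$. We set $G$ and the speed of light equal to one and write
\beq
\ep=2M\omega,\qquad c=a\omega .
\eeq
Let $\gamma$ be the angle between the incident direction and the rotation axis, and let $\phi$ be the azimuth around the incident direction. We shall prove that, as $\theta\to0$,
\begin{align}
\chi_\eta\equiv\frac{d\sigma_{+\eta}-d\sigma_{-\eta}}{d\sigma_{+\eta}+d\sigma_{-\eta}}
={}&\re\left[\left(B\,\theta^2+B_1(\phi)\,\theta^3\right)(\theta/2)^{-2i\ep}\right]\nonumber\\
&+\frac{5\pi}{16}\,\eta\,c\cos\gamma\;\frac{\ep\cos\beta}{1+4\ep^2}\;\theta^3+O(\theta^4),
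\label{eq:chi}
\end{align}
where $B$ and $B_1$ do not depend on $\theta$, and
\beq\label{eq:beta}
\beta=2\arg\frac{\Gamma(3/2+i\ep)}{\Gamma(1+i\ep)},\qquad 0<\beta<\frac{\pi}{2}.
\eeq
The coefficient $B$ depends on the strong field region and is given by the partial wave sum (\ref{eq:B}). For $\omega\to0$ at fixed $M$ and $a$ it satisfies
\beq\label{eq:Blow}
B=-a\omega\cos\gamma+o(\omega),\qquad \eta=1/2,\,1,\,2 .
\eeq
For photons and gravitons this limit agrees with \cite{BG} and \cite{Dolan} respectively. For neutrinos it is twice the Born value.

The deflection angle at impact parameter $b$, defined by the tilt of the transmitted wave front, turns out to be
\beq\label{eq:defl}
\theta_{\pm\eta}(\vec b)=\theta_*(\vec b)-\frac{3\pi M^2}{8\,\omega^2b^4}\,\eta\left(3\eta\pm10\,a\omega\cos\gamma\right)+O(b^{-5}),
\eeq
where $\theta_*=4M/b+\dots$ is the same for all six helicities. The term odd in the helicity is the gradient of the Faraday phase of \cite{ITT,CCHK}, and the even term has the scaling found in \cite{Alm}. The new content of (\ref{eq:defl}) is that it holds at every frequency and to all orders in $G$, with no larger or logarithmic term. To our knowledge, the expansion (\ref{eq:chi}) and the neutrino case of (\ref{eq:Blow}) are new.

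Section \ref{sec:cross} contains the large angular momentum expansion of the phase shifts and its summation near the forward direction. Section \ref{sec:hel} derives (\ref{eq:chi})--(\ref{eq:defl}), discusses their range of validity, and answers the convergence question of \cite{SLDC} for photons and gravitons.

\section{Scattering cross sections}\label{sec:cross}

\subsection{Partial waves}

Let $(\vartheta,\varphi)$ be polar angles around the rotation axis, so that the incident direction $\vec n_0$ has $\vartheta=\gamma$. For helicity $h=\pm\eta$, let $Y^h_{\ell m}$ be the normalized spheroidal harmonics of spin weight $-h$. They are the joint eigenfunctions of $J_z=-i\partial_\varphi$ and of
\beq\label{eq:Lambda}
\hat\Lambda=-\frac1{\sin\vartheta}\,\partial_\vartheta\sin\vartheta\,\partial_\vartheta
+\frac{(J_z-h\cos\vartheta+c\sin^2\vartheta)^2}{\sin^2\vartheta}.
\eeq
Indeed, expanding the square gives the angular Teukolsky equation \cite{Teuk}. For both signs of $h$ the eigenvalue is $\Lambda=\lambda+4cm-\eta$, where $\lambda$ is the usual separation constant for spin weight $-\eta$.

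We use $\Lambda$ rather than $\lambda$ because $\hat\Lambda$ contains no potential. It is the Laplacian of the connection
\beq\label{eq:conn}
\nabla={\rm d}+i\,(c\sin^2\vartheta-h\cos\vartheta)\,{\rm d}\varphi ,
\eeq
whose curvature is $h+2c\cos\vartheta$. Since the curvature does not vanish identically, $\Lambda>0$. We put
\beq
L=\sqrt\Lambda,\qquad \mu=m/L,\qquad E=\Lambda+\eta^2-2cm .
\eeq
The number $E$ is an eigenvalue of $\vec J^{\,2}+V$, with $V=c^2\sin^2\vartheta-2hc\cos\vartheta$. Therefore $E=\ell(\ell+1)+O(1)$, $L=\ell+O(1)$, and $\mu$ is bounded.

Let $R$ be the radial Teukolsky function of spin weight $-\eta$ which is ingoing at the horizon. Define $u=(r^2-2Mr+a^2)^{(1-\eta)/2}R$, $x=\omega(r-M)$, and
\beq
d=\omega\sqrt{M^2-a^2},\qquad \alpha=\ep+i\eta,\qquad j=\frac{\ep^2}{2}-cm,\qquad N=E-2\ep^2 .
\eeq
The radial equation becomes
\beq\label{eq:W}
u''+Wu=0,\qquad
W=1+\frac{2\ab x-N}{x^2-d^2}+\frac{2\alpha jx+j^2+(\alpha^2+1)d^2}{(x^2-d^2)^2},
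\eeq
and at infinity $u\simeq A_{\rm out}(2x)^{i\ab}e^{ix}+A_{\rm in}(2x)^{-i\ab}e^{-ix}$. Mode stability on the real axis \cite{TdC} states that $A_{\rm in}\ne0$.

The helicity conserving amplitude is the standard partial wave sum \cite{FHM,SLDC}, understood as a distribution on the sphere:
\begin{gather}
f_h(\vec n)=\frac{2\pi}{i\omega}\sum_{\ell m}(S_{\ell m}-1)\,Y^h_{\ell m}(\vec n)\,\overline{Y^h_{\ell m}(\vec n_0)},
\label{eq:f}\\
S_{\ell m}=e^{i\pi(\ell+1)}\,{\mathcal C}_\eta\,\frac{A_{\rm out}}{A_{\rm in}} .
\end{gather}
Here an irrelevant phase common to all partial waves has been fixed. The two helicities share the same $S_{\ell m}$ by equatorial reflection symmetry. The Teukolsky--Starobinsky constants are the positive roots of
\begin{align}
{\mathcal C}_{1/2}^2&=\lambda,\qquad {\mathcal C}_1^2=\lambda^2+4cm-4c^2,\nonumber\\
{\mathcal C}_2^2&=[(\lambda+2)^2+4cm-4c^2](\lambda^2+36cm-36c^2)\nonumber\\
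&\quad+48(2\lambda+3)(2c^2-cm)-144c^2 .\label{eq:TS}
\end{align}

For gravitons there is also a helicity reversing amplitude, with partial wave coefficients $\pm6i\ep S_{\ell m}/{\mathcal C}_2$. We shall see that $S_{\ell m}$ is bounded, so these coefficients are $O(L^{-4})$ and their series is uniformly bounded. In all three cases, therefore,
\beq\label{eq:sigma}
d\sigma_h/d\Omega=|f_h|^2+O(1).
\eeq

\subsection{The radial equation at large angular momentum}\label{sec:radial}

The following estimates are uniform in $m$ and in $0<\omega\le\omega_0$, for any fixed $\omega_0$. The letter $C$ denotes constants independent of $\ell$, $m$ and $\omega$.

We first show that the ingoing solution grows outwards through the centrifugal barrier. This needs an argument, because $W$ is complex and because for $|m|\sim\ell$ the wave oscillates near the horizon. With $\rho=x/d$ and $v=(\rho^2-1)^{-1/2}u$, equation (\ref{eq:W}) reads
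\beq
\left[(\rho^2-1)v'\right]'=\left[N+\alpha^2-2\ab d\rho-d^2(\rho^2-1)+\frac{\zeta^2}{\rho^2-1}\right]v ,
\eeq
where $\zeta=\zeta_1+(\eta-i\ep)(\rho-1)$ and $\zeta_1=\eta-i(\ep+j/d)$. Note that $\re\zeta_1=\eta>0$ and $|\zeta_1|\le CL$. The ingoing solution behaves as $(\rho-1)^{\zeta_1/2}$, so the quantity
\beq
{\mathcal F}=\re\left[\bar\zeta_1(\rho^2-1)\,\bar v\,v'\right]
\eeq
vanishes at $\rho=1$. Moreover
\beq
\re(\bar\zeta_1\zeta^2)=\eta|\zeta_1|^2(2\rho-1)+(\rho-1)^2\re\left[\bar\zeta_1(\eta-i\ep)^2\right].
\eeq
On any fixed interval $1<\rho\le\rho_1$ it follows that, for large $L$,
\beq\label{eq:energy}
{\mathcal F}'\ge\eta(\rho^2-1)|v'|^2+\left[\eta N+\frac{\eta|\zeta_1|^2}{\rho_1}-C|\zeta_1|\right]|v|^2\ge|v|^2 .
\eeq

Choose $\rho_1$ large, and then $L$ large. On $[\rho_1-1,\rho_1]$ the Liouville--Green theorem \cite{Olver} provides solutions $v_\pm$ with $v_\pm(\rho_1)=1$ and with $\rho v_\pm'/(Lv_\pm)$ as close to $\pm1$ as we wish. Write $v=k_+v_++k_-v_-$. Integration of (\ref{eq:energy}) gives
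\beq
e^{L/C}|k_-|^2-|k_+|^2\le\int_{\rho_1-1}^{\rho_1}|v|^2d\rho\le{\mathcal F}(\rho_1)\le CL^2\left(|k_+|^2+|k_-|^2\right),
\eeq
so $k_-/k_+$ is exponentially small. Hence $P=u^{-1}du/dx$ satisfies
\beq\label{eq:close}
|P-p|\le|p|/10,\qquad p=(L^2/x^2-1)^{1/2},
\eeq
at the point $x_1=d\rho_1$.

We now carry this information to infinity, avoiding the turning point $x\simeq L$. Let $\Pi_\pm$ be the path made of the segment $[x_1,L/2]$ and the ray $L/2+e^{\pm i\pi/4}[0,\infty)$, with arc length $s$. On these paths $|p|$ is comparable to $1+L/|x|$, and $\re(p\,dx/ds)\ge|p|/\sqrt2$.

Let $\tilde P$ be any function, and put $\delta P=P-\tilde P$. The Riccati equation $P'+P^2+W=0$ gives
\beq
\delta P'=-(P+\tilde P)\,\delta P-{\mathcal E},\qquad {\mathcal E}=\tilde P'+\tilde P^2+W .
\eeq
As long as $P$ and $\tilde P$ lie within $|p|/5$ of $p$, we therefore have
\beq\label{eq:compare}
\frac{d|\delta P|}{ds}\le-|p|\,|\delta P|+|{\mathcal E}| .
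\eeq

Take first $\tilde P=p$. By (\ref{eq:W}), both $|{\mathcal E}|$ and $|p'|$ are at most $C(\rho_1^{-2}+L^{-1})|p|^2$, which we can make smaller than $|p|^2/20$. Then (\ref{eq:compare}) prevents $|\delta P|$ from crossing $|p|/10$, so (\ref{eq:close}) holds on the whole of $\Pi_\pm$.

Next put $y=x/L$ and take $\tilde P=\sum_{k=0}^KL^{-k}p_k(y)$, with $p_0=p$ and the other terms determined by the Riccati equation order by order. The $p_k$ are polynomial in $\mu$, $\ep$ and $c$, and they are $O(y^{-2})$ for $k\ge2$. For $|y|\ge1/4$ one has $|{\mathcal E}|\le CL^{-K-1}|y|^{-2}$. By (\ref{eq:compare}), $\delta P$ obeys a bound of the same form on the two rays.

The incoming wave dominates on $\Pi_+$ and the outgoing wave on $\Pi_-$. Thus
\begin{align}
\ln\frac{A_{\rm out}}{A_{\rm in}}
={}&\lim_{x\to\infty,\,x\in\Pi_-}\left[\int_{L/2}^xP\,dx-ix-i\ab\ln2x\right]\nonumber\\
&-\lim_{x\to\infty,\,x\in\Pi_+}\left[\int_{L/2}^xP\,dx+ix+i\ab\ln2x\right],
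\label{eq:ratio}
\end{align}
and replacing $P$ by $\tilde P$ costs $O(L^{-K})$. This proves that (\ref{eq:ratio}) equals $-i\pi L-2i\ab\ln L$ plus a complete asymptotic series in $1/L$, with coefficients polynomial in $\mu$, $\ep$ and $c$.

\subsection{Phase shifts}

We need this series in full through order $L^{-2}$, and its dependence on $\eta$ at order $L^{-3}$. The symbol $\doteq$ will denote equality up to $U(\mu)L^{-3}+O(L^{-4})$, where $U$ is a polynomial that does not depend on $\eta$.

The shift $\xi=x+\sigma$, with $\sigma=(\alpha j+\ab d^2)/N$, removes the $x^{-3}$ term of $W$. For $|\xi|\gtrsim L$ one finds
\beq
W=W_{\rm C}+\frac{w_4}{\xi^4}+\frac{w_5}{\xi^5}+\frac{w_6}{\xi^6}+O(L^{-2}|\xi|^{-3}),
\qquad W_{\rm C}=1+\frac{2\ab}{\xi}-\frac{\nu(\nu+1)}{\xi^2},
\eeq
where
\begin{align}
\nu(\nu+1)&=N-2\ab\sigma, & w_4&=j^2-Nd^2+(\alpha^2+1)d^2+3\alpha^2j^2/N,\nonumber\\
w_5&=4\alpha j^3/N, & w_6&=2j^2d^2-Nd^4 .
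\end{align}
For the regular solution of the Coulomb problem $W_{\rm C}$, the ratio of the outgoing to the incoming amplitude is
\beq\label{eq:coul}
{\mathcal R}_\nu=e^{-i\pi(\nu+1)}\,\frac{\Gamma(\nu+1-i\ab)}{\Gamma(\nu+1+i\ab)} .
\eeq

To first order, a perturbation $\delta W$ changes the series $\tilde P$ by $-\delta W/(2\sqrt{-W_{\rm C}})$, up to a total derivative and to terms smaller by a factor $L^{-2}$. We insert this in (\ref{eq:ratio}) and close the contour around the cut that starts at the turning point $\xi_0$. The result is
\beq\label{eq:pert}
\ln\frac{A_{\rm out}}{A_{\rm in}}\doteq2i\sigma+\ln{\mathcal R}_\nu+i(w_4I_4+w_5I_5),
\qquad I_k=\int_{\xi_0}^\infty\frac{d\xi}{\xi^k\sqrt{W_{\rm C}}} .
\eeq
Three contributions of order $L^{-3}$ have been omitted: the $w_6$ term, the second order in $w_4$, and the relative $L^{-2}$ correction to the first order in $w_4$. Their leading parts involve only $p_0$ and the leading parts of $w_4$ and $w_6$, none of which contains $\eta$.

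The integrals are elementary in the variable $1/\xi$:
\beq
I_4=\frac{\pi}{4N^{3/2}}\left(1+\frac{3\ab^2}{N}\right)+\frac{2\ab}{N^2}+O(L^{-6}),\qquad
I_5=\frac{2}{3N^2}+O(L^{-5}).
\eeq
With Stirling's series, the right hand side of (\ref{eq:pert}) becomes $-i\pi({\mathcal V}+1/2)+iX$, where
\begin{align}
{\mathcal V}&\doteq\sqrt{N+\tfrac14}+\frac{1}{N^{3/2}}\left[\frac{Nd^2-j^2}{4}-(\ep^2+\eta^2)j+\frac{\eta^2}{2}\left(d^2+\frac{3j^2}{N}\right)\right],\label{eq:V}\\
X&\doteq-\ab\ln N-\frac{\ab^3+\ab}{3N}+\frac{2\alpha j}{N}+\frac{2\ab j^2}{N^2}+\frac{8\alpha j^3}{3N^3}+\frac{2\alpha\ab^2j}{N^2}.
\end{align}

Put $Z=\Lambda-4cm+\eta^2$. The identities $N-2j=\Lambda+\eta^2-3\ep^2$ and $N+2j=Z-\ep^2$ give
\begin{align}
\re X&\doteq-\ep\ln\Lambda+\frac{\ep(8\ep^2-1)}{3\Lambda},\\
\im X&\doteq\eta\left[\ln Z+\frac{1-\eta^2}{3Z}+\frac{2(4\eta^2-1)cm}{3Z^2}\right].
\end{align}
Expanding (\ref{eq:TS}) shows that $\im X\doteq\ln{\mathcal C}_\eta$ for each of the three fields. This term therefore cancels in $S_{\ell m}$.

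It remains to express $\bar\ell=\ell+1/2$ in terms of $\Lambda$. In the basis of spin weighted spherical harmonics, the matrix of $\cos\vartheta$ is tridiagonal:
\beq\label{eq:matrix}
\langle\ell|\cos\vartheta|\ell\rangle=\frac{hm}{\ell(\ell+1)},\qquad
\langle\ell-1|\cos\vartheta|\ell\rangle^2=\frac{(\ell^2-m^2)(\ell^2-\eta^2)}{\ell^2(4\ell^2-1)} .
\eeq
The perturbation $V$ is bounded and the level spacing is about $2\ell$. For large $\ell$ the Rayleigh--Schr\"odinger series for $E$ thus converges uniformly in $m$, and its $k$th term is $O(\ell^{1-k})$. Each term is rational in $\ell$ and polynomial in $m$. Hence $\bar\ell-L$ also has a complete expansion in $1/L$ with polynomial coefficients. Explicitly,
\begin{align}
E={}&\bar\ell^2-\frac14+\frac{c^2}{2}\left(1+\frac{m^2}{\bar\ell^2}\right)-\frac{2\eta^2cm}{\bar\ell^2}\nonumber\\
&+\frac{\eta^2c^2}{\bar\ell^2}\left(1-\frac{3m^2}{\bar\ell^2}\right)+\frac{U(\mu)}{\bar\ell^2}+O(\ell^{-3}).
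\label{eq:E}
\end{align}
The first and the second order each supply half of the $\eta^2c^2$ term. The third order is only $O(\ell^{-3})$. Its would-be leading part is that of a Toeplitz perturbation of equidistant levels, that is, of an operator $-2i\ell\partial_\psi+V(\psi)$ on a circle, whose eigenvalues are shifted exactly by the mean of $V$.

Comparison of (\ref{eq:E}) with (\ref{eq:V}) shows that $\bar\ell\doteq{\mathcal V}|_{\ep=0}$, at fixed $\Lambda$, $m$ and $c$. Since $d^2=\ep^2/4-c^2$, we obtain
\beq
{\mathcal V}-\bar\ell\doteq-\frac{15\ep^2}{16\sqrt E}+\frac{\ep^2(10cm-3\eta^2)}{8E^{3/2}}
\doteq-\frac{15\ep^2}{16L}+\frac{\ep^2(10cm+3\eta^2)}{32L^3}.
\eeq
We have thus proved the expansion
\begin{align}
S_{\ell m}\sim\Lambda^{-i\ep}\exp i\Bigg[&\frac{15\pi\ep^2}{16L}+\frac{\ep(8\ep^2-1)}{3L^2}-\frac{\pi\ep^2(10cm+3\eta^2)}{32L^3}\nonumber\\
&+\frac{U(\mu)}{L^3}+\sum_{k\ge4}\frac{Q_k(\mu)}{L^k}\Bigg].
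\label{eq:S}
\end{align}
It is uniform in $m$ and in $0<\omega\le\omega_0$. The functions $U$ and $Q_k$ are polynomial in $\mu$, $\ep$ and $c$, and $U$ does not depend on $\eta$.

As a check, consider an equatorial ray, for which $m=\omega b$ and $L=m+c$. Minus the derivative of the phase with respect to $m$ reproduces the known terms \cite{SDL}
\beq
\frac{4M}{b}+\frac{15\pi M^2}{4b^2}+\frac{128M^3}{3b^3}-\frac{4Ma}{b^2}-\frac{10\pi M^2a}{b^3}
\eeq
of the geodesic deflection.

\subsection{The forward singularity}\label{sec:forward}

Expand the exponential in (\ref{eq:S}) through order $L^{-K}$. The scattering operator becomes
\beq\label{eq:op}
\hat S=\sum_{k\le K}\sum_q s_{kq}\,J_z^{\,q}\hat\Lambda^{-z_{kq}}+\hat R_K,\qquad z_{kq}=i\ep+\frac{k+q}{2}.
\eeq
The sum is finite, and $q\ge1$ occurs only for $k\ge2$. The eigenvalues of $\hat R_K$ are $O(L^{-K-1})$, so for large $K$ its kernel has as many continuous derivatives as we need.

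Near $\vec n_0$ we use the frame that is parallel, for the connection (\ref{eq:conn}), along great circles through $\vec n_0$. In this frame the connection form is
\beq
h(1-\cos\theta)\,{\rm d}\phi+c\,{\mathcal A},
\eeq
where ${\mathcal A}=O(\theta)$ has no radial component and does not depend on $h$. The heat kernel has the standard expansion \cite{BGV}
\beq\label{eq:heat}
e^{-t\hat\Lambda}(\vec n,\vec n_0)\sim\frac{e^{-\theta^2/4t}}{4\pi t}\sum_{k\ge0}g_k(\vec n)\,t^k ,
\eeq
which may be differentiated with respect to $\vec n$, $t$ and $c$. Its coefficients are smooth, and
\beq
g_0=\left(\frac{\theta}{\sin\theta}\right)^{1/2},\qquad
g_1=-g_0\int_0^1\left(g_0^{-1}\hat\Lambda g_0\right)(s\theta,\phi)\,ds .
\eeq
Now $g_0$ is radial and $(1-\cos\theta)\,{\rm d}\phi$ has zero divergence. The helicity therefore enters $g_1$ only through the square of the connection form, which is $O(\theta^2)$.

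A Mellin transform of (\ref{eq:heat}) gives, for noninteger $z$,
\beq\label{eq:power}
\hat\Lambda^{-z}(\vec n,\vec n_0)\sim\sum_{k\ge0}\frac{\Gamma(1-z-k)}{4\pi\,\Gamma(z)}\,g_k\,(\theta/2)^{2z+2k-2}+\mbox{smooth function}.
\eeq
Since $\ep>0$, no $z_{kq}$ is real. There are thus no logarithms, and the singular terms cannot mix with the smooth part. The leading term of (\ref{eq:op}) produces the Newtonian amplitude
\beq
f_{\rm N}=M\,\frac{\Gamma(1-i\ep)}{\Gamma(1+i\ep)}\,(\theta/2)^{2i\ep-2},
\eeq
and the singular part of a term of order $L^{-k}$ is $O(\theta^k)$ relative to $f_{\rm N}$.

The helicity can enter the singular part in three ways.
\begin{itemize}
\item It enters the coefficients $g_k$. By what was just shown, this happens first at relative order $\theta^4$.
\item It enters the $s_{kq}$. This happens first at order $\theta^3$, through the term $3\eta^2$ in (\ref{eq:S}).
\item It enters $J_z=-i\nabla_\varphi+h\cos\vartheta-c\sin^2\vartheta$. In our frame, the $h$ dependent part of $J_z$ is multiplication by $h\cos\gamma+O(\theta)$, which is one order smaller than a derivative. At order $\theta^3$, only the term $10cm$ in (\ref{eq:S}) contributes.
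\end{itemize}
Through relative order $\theta^3$, the whole helicity dependence of the singular part is therefore that of the operator
\beq\label{eq:hop}
-\frac{i\pi\ep^2}{32}\,h\,(10c\cos\gamma+3h)\,\hat\Lambda^{-i\ep-3/2}.
\eeq
By (\ref{eq:power}), the ratio of the leading singularities of $\hat\Lambda^{-i\ep-3/2}$ and $\hat\Lambda^{-i\ep}$ is
\beq
\frac{\Gamma(-1/2-i\ep)\,\Gamma(i\ep)}{\Gamma(3/2+i\ep)\,\Gamma(1-i\ep)}\,\frac{\theta^3}{8}
=\frac{i\,e^{-i\beta}\,\theta^3}{2\ep(1+4\ep^2)} .
\eeq
Gamma function ratios of this kind are familiar from the small angle limit of Mott scattering \cite{BW}.

Finally we pass to the ordinary helicity basis, parallel transported from $\vec n_0$ along great circles. This multiplies $f_h$ by a smooth phase that does not depend on $h$. Taylor expanding the smooth part, we arrive at
\begin{align}
\frac{f_h}{f_{\rm N}}={}&F(\theta,\phi)+\frac{\pi}{64}\,h(10c\cos\gamma+3h)\,\frac{\ep\,e^{-i\beta}}{1+4\ep^2}\,\theta^3\nonumber\\
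&+\left[b_h\theta^2+b'_h(\phi)\theta^3\right](\theta/2)^{-2i\ep}+O(\theta^4).
\label{eq:main}
\end{align}
Here $F=1+O(\theta)$ is a cubic polynomial in $\theta$ which is the same for $h=\pm1/2,\pm1,\pm2$.

The difference $B=b_\eta-b_{-\eta}$ can be written as a partial wave sum. Put
\beq
D_{\ell m}=|Y^\eta_{\ell m}(\vec n_0)|^2-|Y^{-\eta}_{\ell m}(\vec n_0)|^2,\qquad
H_q(t)=\sum_{\ell m}m^qD_{\ell m}e^{-t\Lambda}.
\eeq
Since $g_0$ and $g_1$ do not depend on $h$ at $\vec n_0$, one has $H_0=O(t)$. For $q\ge1$ one has $H_q=O(t^{-(q+1)/2})$, because the most singular term, in which $q$ derivatives act on the Gaussian in (\ref{eq:heat}), does not depend on $h$.

For large $\re z$ the singular terms of $J_z^q\hat\Lambda^{-z}$ vanish at $\vec n_0$. By analytic continuation, the smooth parts of its kernel for the two helicities differ at $\vec n_0$ by
\beq\label{eq:mellin}
\frac1{\Gamma(z)}\int_0^\infty\tau^{z-1}H_q(\tau)\,d\tau .
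\eeq
This integral converges for every term of (\ref{eq:op}). Inserting a factor $e^{-t\Lambda}$ in the partial wave sum replaces $H_q(\tau)$ by $H_q(\tau+t)$. The limit $t\to0$ can then be taken by dominated convergence, after one integration by parts if $q=0$. The sum for $\hat R_K$ converges absolutely. Hence
\beq\label{eq:B}
B=\frac{\pi\,\Gamma(i\ep)}{\Gamma(1-i\ep)}\,\lim_{t\to0^+}\sum_{\ell m}S_{\ell m}D_{\ell m}\,e^{-t\Lambda}.
\eeq

\subsection{Long wavelengths}

To evaluate (\ref{eq:B}) for $\omega\to0$ we need low frequency phase shifts with errors controlled in $\ell$. Let
\beq
N_\ell=\ell(\ell+1),\qquad \Phi_\ell=-\ep\,[\psi(\ell+1-\eta)+\psi(\ell+1+\eta)],
\eeq
where $\psi$ is the digamma function. We claim that, for all sufficiently large $\ell$,
\beq\label{eq:low}
S_{\ell m}=1+i\Phi_\ell+O(\omega^2L^C),\qquad
S_{\ell m}-S_{\ell,-m}=-\frac{4i\ep cm}{N_\ell}+O(\omega^3L^C).
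\eeq
For each of the remaining values of $\ell$, the same formulas hold with errors $o(\omega)$ and $o(\omega^2)$ respectively.

From (\ref{eq:matrix}) and (\ref{eq:TS}) one finds
\beq
E=N_\ell-\frac{2\eta^2cm}{N_\ell}+O(c^2),\qquad
{\mathcal C}_\eta=\frac{\Gamma(\ell+1+\eta)}{\Gamma(\ell+1-\eta)}\,e^{-2\eta cm/N_\ell+O(c^2)} .
\eeq
Reversing $m$ is equivalent to reversing $c$, so the terms of order $c^2$ are even in $m$.

We now use the shift $\xi=x+\sigma$ with $\sigma=-\alpha cm/N_\ell$, and we take $\nu=\ell$ in $W_{\rm C}$. The coefficients of $\xi^{-2}$ and $\xi^{-3}$ in $W$ are
\beq
-N+2\ab\sigma\qquad\mbox{and}\qquad 2\alpha j-2N\sigma+2\ab(d^2+\sigma^2).
\eeq
They equal $-N_\ell$ and $0$ up to $O(\omega^2)$, and their parts odd in $m$ are $O(\omega^3)$. For $k\ge4$ the coefficient of $\xi^{-k}$ is $O(\omega^{k-2})$, and for $k=4$ its leading part is even in $m$. Thus, for $|\xi|\ge d\rho_1$,
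\begin{align}
|W_m-W_{\rm C}|&\le CL^C\omega^2\left(|\xi|^{-2}+|\xi|^{-4}\right),\nonumber\\
|W_m-W_{-m}|&\le CL^C\omega^3\left(|\xi|^{-2}+|\xi|^{-5}\right).\label{eq:dW}
\end{align}
In the variable $\xi$, the ratio of amplitudes is $e^{-2i\sigma}A_{\rm out}/A_{\rm in}$, and
\beq
2i\sigma-\frac{2\eta cm}{N_\ell}=-\frac{2i\ep cm}{N_\ell}.
\eeq
So (\ref{eq:low}) follows from (\ref{eq:coul}) once we show that, for each pair of potentials in (\ref{eq:dW}), the two ratios agree within the claimed error.

For large $\ell$, apply (\ref{eq:compare}) in the variable $\xi$, with $\tilde P$ the logarithmic derivative of the second solution of the pair. The shift is $O(1/(\rho_1|p|))$, so for large $\rho_1$ both functions stay within $|p|/5$ of $p$. The initial difference is $O(L/x_1)$ and decays faster than $(x_1/|\xi|)^5$, while ${\mathcal E}$ is bounded by (\ref{eq:dW}). The integral of $\delta P$ along the rays is then $O(\omega^2L^C)$ for the first pair and $O(\omega^3L^C)$ for the second, as required.

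For fixed $\ell$ we treat $\rho_1$ as a free large parameter. As $\omega\to0$ at fixed $\rho$, the ingoing solution tends to
\beq\label{eq:static}
(\rho-1)^{(1+\eta+i\kappa)/2}(\rho+1)^{(1+\eta-i\kappa)/2}\,P^{(\eta+i\kappa,\,\eta-i\kappa)}_{\ell-\eta}(\rho),
\qquad\kappa=\frac{cm}{d},
\eeq
where the Jacobi polynomial has degree exactly $\ell-\eta$. So $w=\xi P-\ell-1$ is $O(1/\rho_1)$ at $\xi_1=d\rho_1$. It satisfies
\beq
\xi w'=-(2\ell+1)w-w^2+O(\xi+\omega^2/\xi^2),
\eeq
and therefore $w=O(\xi+\omega/\xi)$ up to a small fixed $\xi_2$. On $[\xi_1,\xi_2]$, each of the solutions being compared is thus proportional to $\xi^{\ell+1}$ within bounded factors. The Wronskian identity $(u\tilde u\,\delta P)'=-u\tilde u\,\delta W$ gives
\beq\label{eq:wronsk}
|\delta P(\xi_2)|\le C\xi_1^{2\ell+2}|\delta P(\xi_1)|+C\int_{\xi_1}^{\xi_2}\xi^{2\ell+2}|\delta W|\,d\xi .
\eeq
This is $o(\omega)$ for the first pair, and $o(\omega^2)$ for the second pair if $\ell\ge1$.

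For $\ell=\eta=1/2$ we have $\xi/d\to\rho-2i\kappa/3$, and (\ref{eq:static}) gives, at $\xi_1$,
\beq
\xi P\to\frac32\,\frac{\rho^2+4\kappa^2/9}{\rho^2-1}=\frac32+\frac{9+4\kappa^2}{6\rho_1^2}+O(\rho_1^{-3}).
\eeq
The terms displayed are even in $m$. For the second pair, (\ref{eq:wronsk}) then yields $\limsup\omega^{-2}|\delta P(\xi_2)|\le C/\rho_1$. Since $\rho_1$ is arbitrary, $\delta P(\xi_2)=o(\omega^2)$ in this case too.

Beyond $\xi_2$ the perturbation $\delta W$ is integrable. The purely incoming and outgoing solutions, each constructed along the ray on which it decays, change by $O(\int|\delta W|)$. The amplitudes are Wronskians with these solutions, and they do not vanish in the Coulomb limit. This completes the proof of (\ref{eq:low}).

\section{Gravitational helicity interaction}\label{sec:hel}

\subsection{The helicity asymmetry}

Equation (\ref{eq:main}) gives
\beq\label{eq:fratio}
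\frac{f_\eta}{f_{-\eta}}=1+\left(B\theta^2+B_1\theta^3\right)(\theta/2)^{-2i\ep}
+\frac{5\pi}{16}\,\eta c\cos\gamma\,\frac{\ep\,e^{-i\beta}}{1+4\ep^2}\,\theta^3+O(\theta^4),
\eeq
with $B_1=b'_\eta-b'_{-\eta}-B\,\partial_\theta F|_{\theta=0}$. By (\ref{eq:sigma}), $\chi_\eta=\re(f_\eta/f_{-\eta})-1+O(\theta^4)$, which is equation (\ref{eq:chi}). The imaginary part of (\ref{eq:fratio}) determines the rotation of a linear polarization to the same accuracy.

The oscillating term is the interference of a smooth amplitude with the Newtonian one, as in Coulomb--nuclear interference \cite{Bethe}. The steady term comes from the long range field. Its sign follows from the product formula for the gamma function, which gives
\beq
\beta=2\sum_{k\ge2}(-1)^k\arctan\frac{2\ep}{k}.
\eeq
The sequence $\arctan(2\ep/k)$ is decreasing and convex for $k\ge1$. Hence $0<\beta<\arctan2\ep<\pi/2$, as stated in (\ref{eq:beta}). The steady term thus favours the helicity that corotates with the black hole, whereas the Born asymmetry favours the other one. Its coefficient behaves as $(5\pi/8)\,\eta Ma\omega^2\cos\gamma$ at low frequency and as $15\pi\eta a\cos\gamma/(1024M^2\omega)$ at high frequency.

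We now prove (\ref{eq:Blow}). The first step is to show that the sum in (\ref{eq:B}) can be expanded term by term through order $\omega^2$, with an error $o(\omega^2)$ uniform in $0<t\le1$. Split $S_{\ell m}$ as in (\ref{eq:op}). The explicit terms are given by (\ref{eq:mellin}) with $H_q(\tau+t)$, and their derivatives in $\omega$ are bounded uniformly in $t$.

For the remainder, let $T(\omega)$ be the sum of the contributions of $m$ and $-m$. The factor $D_{\ell m}e^{-t\Lambda}$ changes sign under $(m,c)\to(-m,-c)$, and its derivatives in $c$ are polynomially bounded in $L$. By (\ref{eq:low}) and (\ref{eq:S}), for large $\ell$ there is then a quadratic polynomial $T_2(\omega)$ such that
\beq
|T-T_2|\le A'\omega^3,\qquad |T|\le A,\qquad A'=O(L^C),\qquad A=O(L^{C-K}),
\eeq
where the exponent $C$ does not depend on $K$.

Let $\omega_*=(A/A')^{1/3}$. For $\omega\le\omega_*$ one has $|T_2|\le2A$, and so $|T_2|\le CA(\omega/\omega_*)^2$ for $\omega\ge\omega_*$. In both ranges,
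\beq
|T-T_2|\le C\omega^2A^{1/3}A'^{\,2/3}.
\eeq
For large $K$ this bound is summable over $\ell$ and $m$. Dominated convergence, together with the $o(\omega^2)$ estimate for the finitely many low $\ell$, justifies the termwise expansion.

The second step is to sum the expansion. Put $\varrho_\ell=1-\eta^2/\ell^2$. To the required order in $c$,
\beq
\sum_m mD_{\ell m}=\frac{\eta\cos\gamma}{2\pi}(2\ell+1),\qquad
\sum_m D_{\ell m}=\frac{\eta c\cos\gamma}{\pi}(\varrho_{\ell+1}-\varrho_\ell).
\eeq
Both sums are proportional to $\cos\gamma$ by rotational covariance. They can therefore be evaluated at the pole, where only $m=h$ contributes, using (\ref{eq:matrix}) and first order perturbation theory. To the same order, $\Lambda=N_\ell-\eta^2+2cm(1-\eta^2/N_\ell)$.

The term $1$ in (\ref{eq:low}) contributes the Taylor polynomial of $H_0(t)$, which vanishes as $t\to0$. With $e_\ell=e^{-t(N_\ell-\eta^2)}$, the other terms give
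\beq\label{eq:lowsum}
\frac{i\eta c\cos\gamma}{\pi}\sum_{\ell\ge\eta}e_\ell\left\{\Phi_\ell\left[\varrho_{\ell+1}-\varrho_\ell-t(2\ell+1)\left(1-\frac{\eta^2}{N_\ell}\right)\right]-\ep\,\frac{2\ell+1}{N_\ell}\right\}.
\eeq
We sum by parts, using $\varrho_\eta=0$ and $\varrho_{\ell+1}(\Phi_\ell-\Phi_{\ell+1})=2\ep/(\ell+1)$. The term containing $e_\ell-e_{\ell+1}$ cancels the term proportional to $t$, up to $O(\sqrt t\ln t)$. As $t\to0$, the sum in (\ref{eq:lowsum}) tends to
\beq
\ep\sum_{\ell\ge\eta}\left(\frac1{\ell+1}-\frac1\ell\right)=-\frac{\ep}{\eta}.
\eeq
The limit in (\ref{eq:B}) is thus $-i\ep c\cos\gamma/\pi+o(\omega^2)$, and (\ref{eq:Blow}) follows. In particular $B\ne0$ for small $\omega$ whenever $a\cos\gamma\ne0$, and in that case $\chi_\eta/\theta^2$ has no limit as $\theta\to0$.

The neutrino value does not contradict the Born calculation of \cite{BG}. There the asymmetry comes from a term of the amplitude that is analytic in the momentum transfer, and such a term is sensitive to the interior of the source. The Born integral extends to the origin, whereas a black hole imposes the boundary condition that selects (\ref{eq:static}).

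\subsection{Orbit corrections}

At finite wavelength, a deflection angle can be defined from the phase of the transmitted wave. For $\vec b\perp\vec n_0$ let
\beq
{\mathcal T}_h(\vec b)=\int d\Omega\;\hat S(\vec n,\vec n_0)\,\varpi(\theta)\,e^{i\omega\vec b\cdot\vec n},
\eeq
where $\varpi$ is a smooth cutoff, equal to one near $\theta=0$ and supported in the forward hemisphere. This is the usual impact parameter representation. The deflection towards the black hole is $\theta_h=-\omega^{-1}\partial_b\arg{\mathcal T}_h$.

The smooth part of the kernel, and any change of $\varpi$, contribute less than any power of $1/b$. A singular term of relative order $\theta^k$ is homogeneous of noninteger degree, and its transform is homogeneous of degree $-2i\ep-k$ in $\vec b$. So ${\mathcal T}_h$ has an asymptotic expansion that can be differentiated term by term.

At leading order the kernel of $\hat\Lambda^{-z}$ is transformed into $(\omega b)^{-2z}$. Equation (\ref{eq:hop}) therefore gives
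\beq\label{eq:phase}
\arg{\mathcal T}_h=\Theta_*(\vec b)-\frac{\pi M^2}{8\,\omega b^3}\,h\,(10c\cos\gamma+3h)+O(b^{-4}),
\eeq
where $\Theta_*=-2\ep\ln\omega b+\dots$ does not depend on $h$. Differentiation yields (\ref{eq:defl}). The part of (\ref{eq:phase}) that is odd in $h$ is $-h$ times the Faraday angle $5\pi M^2a\cos\gamma/(4b^3)$ of \cite{ITT}. The corotating helicity is deflected less, and the splitting is
\beq\label{eq:split}
\theta_{-\eta}-\theta_{+\eta}=\frac{15\pi}{2}\,\frac{\eta M^2a\cos\gamma}{\omega b^4}+O(b^{-5}).
\eeq

The logarithm of \cite{BG} arose from inserting the relative $\theta^2$ terms of the Born cross section into the classical relation between $d\sigma/d\Omega$ and $b(\theta)$. Equation (\ref{eq:main}) shows that the helicity dependent terms of this order belong entirely to the smooth part of the amplitude. They describe a wave emitted from the vicinity of the source, and they do not deflect distant rays.

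\subsection{Domain of validity}

Equations (\ref{eq:chi}) and (\ref{eq:defl}) are asymptotic statements for $\theta\to0$ and $b\to\infty$, at fixed $M$, $a$, $\omega$ and $\gamma$. They require neither $M\omega$ nor $a\omega$ to be small or large. We have not shown that their remainders are uniform as $\omega\to\infty$ or $|a|\to M$, and at general frequency we have no closed form for $B$.

The steady term in (\ref{eq:chi}) and the law (\ref{eq:defl}) depend only on the singular part of the amplitude. They hold for any body whose scattering operator differs from that of a Kerr black hole by a smooth kernel. Bodies with other multipole moments are not covered by our derivation.

To illustrate the size of the effect, take a black hole with the mass and angular momentum of the Sun, $M\simeq1.5\,$km and $a\simeq0.27\,$km. For radio waves with $\omega=5\times10^{10}\,{\rm s}^{-1}$ and $b=5.5\times10^9\,$m, the splitting (\ref{eq:split}) is about $10^{-25}\cos\gamma$ times the Einstein angle. For the same parameters, the extrapolation of the Born formula in \cite{BG} gave $1.5\times10^{-6}\cos\gamma$.

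\subsection{Scattering at large angles}

Equation (\ref{eq:op}) shows that $\hat S$ is a pseudodifferential operator on the sphere. The amplitude (\ref{eq:f}) is therefore smooth for all $\vec n\ne\vec n_0$, although its series diverges.

In numerical work this divergence is treated by multiplying the amplitude by $(1-\cos\theta)^k$ and expanding the product in spherical harmonics. In \cite{SLDC} the convergence of this reduced series was established for scalar waves on a Schwarzschild background with Coulomb phase shifts, and the Kerr case at arbitrary incidence was left open.

By (\ref{eq:op}) and (\ref{eq:power}), the product $(1-\cos\theta)^kf_h$ belongs to the Sobolev space $H^s$ for every $s<2k-1$. On the sphere, a harmonic expansion converges absolutely and uniformly as soon as $s>1$, so the reduced series does so for all $k\ge2$. For $\eta=1,2$, the reduction in \cite{SLDC} is applied to a scalar potential of $f_h$. This potential is obtained from $f_h$ by a pseudodifferential operator of order $-\eta$, which keeps the singularity at $\vec n_0$ and lowers its order. The same conclusion therefore holds for it, at every frequency and for every direction of incidence.

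\end{document}
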